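\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the finite free commutator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell computed the expected characteristic polynomial of the commutator $[A,UBU^*]$, where $A$ and $B$ are normal and $U$ is a Haar unitary, using Weingarten calculus, immanants and Kostka numbers. We give a short elementary proof. Each coefficient is symmetric in the eigenvalues of $A$, at most quadratic in each of them, and unchanged when a scalar is added to $A$. The same holds for $B$. These properties determine the coefficient up to a constant, which we find by taking $A$ and $B$ to be projections. The same proof gives the formula for the orthogonal group.
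\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$. Write $[X,Y]=XY-YX$ and $(n)_m=n(n-1)\cdots(n-m+1)$. For a monic polynomial $p$ of degree $d$, define $e_k(p)$ by $p(x)=\sum_{k=0}^d(-1)^ke_k(p)x^{d-k}$. The finite free difference and product of two such polynomials are defined by
\[
e_k(p\boxminus_d q)=(d)_k\sum_{i+j=k}(-1)^j\,\frac{e_i(p)}{(d)_i}\,\frac{e_j(q)}{(d)_j},
\qquad
e_k(p\boxtimes_d q)=\binom dk^{-1}e_k(p)\,e_k(q).
\]
Marcus, Spielman and Srivastava \cite{MSS} showed that these operations give the expected characteristic polynomials of differences and products of randomly rotated matrices. Campbell found the corresponding formula for commutators, a finite analogue of a theorem of Nica and Speicher \cite{NS}. Put
\[
z_d(x)=\sum_{m=0}^{\lfloor d/2\rfloor}x^{d-2m}\binom d{2m}(d)_m\frac{m!}{(2m)!}\,\frac{d+1-m}{d+1}.
\]

\begin{theorem}[Campbell \cite{C}]\label{thm:main}
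Let $A$ and $B$ be $d\times d$ normal matrices with characteristic polynomials $p$ and $q$, and let $U$ be a Haar-distributed $d\times d$ unitary matrix. Then
\[
\E\det\bigl(xI-[A,UBU^*]\bigr)=(p\boxminus_d p)\boxtimes_d(q\boxminus_d q)\boxtimes_d z_d .
\]
\end{theorem}

\subsection*{Previous work}
To my knowledge, the only earlier proof is the original one in \cite{C}. It expands the Haar integral using Weingarten calculus and the character formula for the Weingarten function. Young's rule turns the result into a sum of immanants, which are evaluated with a theorem of Goulden and Jackson. The remaining sums are handled with the hook-length and hook-content formulas, Kostka and inverse Kostka numbers, and two binomial identities, one of them the Rothe--Hagen identity.

Campbell, Morales and Perales \cite{CMP} later restated the theorem in terms of hypergeometric polynomials and studied its consequences. The related second-moment computation of Gilliers and Pettenello \cite{GP} also uses Weingarten calculus.

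\subsection*{What is new}
Section~\ref{sec:proof} gives a new, self-contained proof of Theorem~\ref{thm:main} in full. It uses none of the tools just listed, and no theorem from \cite{C} or \cite{MSS}. It needs only elementary properties of determinants and the unitary invariance of the Haar and Gaussian measures.

The new idea is that the identity $[A+tI,X]=[A,X]$, together with a degree bound, forces the factors $p\boxminus_d p$ and $q\boxminus_d q$ to appear. It then suffices to check one example for each coefficient. The argument also yields an analogue for Haar orthogonal matrices (Proposition~\ref{prop:orth}), which I have not seen in the literature.

The two lemmas in the proof are classical in substance, and both are proved here. Lemma~\ref{lem:unique} is a version, in terms of the roots, of the nineteenth-century fact that the quadratic semi-invariants of a binary form come from its transvectants with itself. See \cite{KR} for that theory, and \cite{KSY} for a different recent use of transvectants in finite free probability. Lemma~\ref{lem:gram}, and the independence argument that follows it, are standard in the theory of Wishart matrices going back to Wilks and Bartlett; see \cite[Chapter~3]{Mu}.

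\section{The proof}\label{sec:proof}

For a matrix $X$, let $e_k(X)$ be $e_k$ of its characteristic polynomial, that is, the sum of its principal $k\times k$ minors. For $a\in\C^d$, let $D_a=\diag(a_1,\dots,a_d)$, and let $e_k(a)=e_k(D_a)$ be the elementary symmetric polynomial. For $0\le k\le d$ define
\[
F_k(a,b)=\E\,e_k\bigl([D_a,UD_bU^*]\bigr),
\qquad
S_k(a)=(d)_k\sum_{i+j=k}(-1)^ju_iu_j,
\quad\text{where } u_i=\frac{e_i(a)}{(d)_i}.
\]

Write $A=RD_aR^*$ and $B=TD_bT^*$ with $R$ and $T$ unitary. Since $R^*UT$ is again Haar distributed, $\E\,e_k([A,UBU^*])=F_k(a,b)$. The eigenvalues may be listed in any order, so $F_k$ is symmetric in $a_1,\dots,a_d$.

By definition, $e_k(p\boxminus_dp)=S_k(a)$ and $e_k(q\boxminus_dq)=S_k(b)$. So Theorem~\ref{thm:main} says that $F_k=0$ for odd $k$, and that for $2m\le d$,
\begin{equation}\label{eq:goal}
F_{2m}(a,b)=\gamma_m\,S_{2m}(a)\,S_{2m}(b),
\quad\text{where }
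\gamma_m=\frac{e_{2m}(z_d)}{\binom d{2m}^2}=\frac{m!}{(d-m)_m}\cdot\frac{d+1-m}{d+1}.
\end{equation}
The case $k=0$ is trivial, so from now on $1\le k\le d$.

\subsection*{Step 1: a uniqueness lemma}
Let $\V_k$ be the vector space of polynomials $f\in\C[a_1,\dots,a_d]$ that are
\begin{itemize}
\item symmetric and homogeneous of degree $k$;
\item of degree at most $2$ in each variable;
\item translation invariant: $f(a_1+t,\dots,a_d+t)=f(a)$ for all $t$.
\end{itemize}
The last condition is equivalent to $\partial f=0$, where $\partial=\sum_i\partial/\partial a_i$. Let $v_m=(1,\dots,1,0,\dots,0)\in\C^d$ be the vector with $m$ ones.

\begin{lemma}\label{lem:unique}
If $f\in\V_k$ is nonzero, then $k=2m$ is even and $f(v_m)\ne0$.
\end{lemma}

\begin{proof}
Among the monomials occurring in $f$, choose one involving the fewest variables. By symmetry we may take it to be $a_1^2\cdots a_m^2\,a_{m+1}\cdots a_s$, with $0\le m\le s\le d$. Let $c\neq0$ be its coefficient.

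Suppose $s>m$, and write the monomial as $Ma_s$. The coefficient of $M$ in $\partial f/\partial a_i$ comes only from the monomial $Ma_i$ of $f$. For $i<s$ it is $0$, because $Ma_i$ involves only $s-1$ variables. For $i\ge s$ it is $c$, by symmetry. Thus $M$ has coefficient $(d-s+1)c\ne0$ in $\partial f$, a contradiction.

Hence $s=m$ and $k=2m$. The only monomial of degree $2m$ in $a_1,\dots,a_m$ with all exponents at most $2$ is $a_1^2\cdots a_m^2$, so $f(v_m)=c$.
\end{proof}

The polynomial $S_k$ belongs to $\V_k$. The first two conditions are clear. For the third, $\partial e_i=(d-i+1)e_{i-1}$ gives $\partial u_i=u_{i-1}$ (with $u_{-1}=0$), and so
\[
\partial S_k=(d)_k\sum_{i+j=k-1}\bigl((-1)^j+(-1)^{j+1}\bigr)u_iu_j=0 .
\]
Since $e_m(v_m)=1$ and $e_i(v_m)=0$ for $i>m$, only the term $i=j=m$ contributes to $S_{2m}(v_m)$:
\begin{equation}\label{eq:Sv}
S_{2m}(v_m)=(-1)^m\frac{(d)_{2m}}{(d)_m^2}=(-1)^m\frac{(d-m)_m}{(d)_m}\ne0 .
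\end{equation}
It follows that
\begin{equation}\label{eq:span}
f=\frac{f(v_m)}{S_{2m}(v_m)}\,S_{2m}\qquad\text{for every }f\in\V_{2m}.
\end{equation}
Indeed, the difference of the two sides lies in $\V_{2m}$ and vanishes at $v_m$, so it is zero by Lemma~\ref{lem:unique}.

\subsection*{Step 2: the formula holds up to a constant}
For any matrix $X$,
\[
[D_a,X]_{ij}=(a_i-a_j)X_{ij}.
\]
So every $k\times k$ minor of $[D_a,X]$ is a translation-invariant polynomial in $a$, homogeneous of degree $k$. It has degree at most $2$ in $a_i$, because $a_i$ occurs only in row $i$ and column $i$. Now sum the principal minors and average over $X=UD_bU^*$. We already know that the result is symmetric in $a$, so $F_k(\,\cdot\,,b)\in\V_k$ for every $b$. By Lemma~\ref{lem:unique}, $F_k=0$ for odd $k$.

For $k=2m$, we have $F_{2m}(a,b)=F_{2m}(b,a)$, because $U^*[D_a,UD_bU^*]U=-[D_b,U^*D_aU]$ and $U^*$ is Haar distributed. We may therefore apply \eqref{eq:span} first in $a$ and then in $b$, which gives
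\begin{equation}\label{eq:factor}
F_{2m}(a,b)=\frac{F_{2m}(v_m,v_m)}{S_{2m}(v_m)^2}\,S_{2m}(a)\,S_{2m}(b).
\end{equation}

\subsection*{Step 3: the constant}
It remains to compute $F_{2m}(v_m,v_m)=\E\,e_{2m}([P,UPU^*])$, where $P=D_{v_m}$ is the projection onto the first $m$ coordinates. Split any $d\times d$ matrix $Q$ into blocks of sizes $m$ and $d-m$. By the Schur complement formula,
\[
\det\bigl(xI-[P,Q]\bigr)=\det\begin{pmatrix}xI_m&-Q_{12}\\ Q_{21}&xI_{d-m}\end{pmatrix}
=x^{d-2m}\det\bigl(x^2I_m+Q_{12}Q_{21}\bigr).
\]
Comparing coefficients of $x^{d-2m}$ gives
\begin{equation}\label{eq:block}
e_{2m}([P,Q])=\det(Q_{12}Q_{21}).
\end{equation}
We will take $Q$ to be the projection onto the span of $m$ Gaussian vectors. Recall that if $g$ is a standard complex Gaussian, then $|g|^2$ has mean $1$ and variance $1$.

\begin{lemma}\label{lem:gram}
Let $H$ be an $n\times m$ matrix of independent standard complex Gaussians, with $n\ge m$. Then
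\[
\E\det(H^*H)=(n)_m,\qquad \E\bigl[\det(H^*H)^2\bigr]=(n)_m\,(n+1)_m .
\]
\end{lemma}

\begin{proof}
By Gram--Schmidt, $\det(H^*H)=\xi_0\xi_1\cdots\xi_{m-1}$, where $\xi_j$ is the squared distance from column $j+1$ to the span of the first $j$ columns. Condition on those $j$ columns, which are almost surely linearly independent. By unitary invariance, $\xi_j$ is then distributed as $|g_1|^2+\dots+|g_{n-j}|^2$, with independent standard Gaussians $g_i$. So the $\xi_j$ are independent, with $\E\,\xi_j=n-j$ and $\E\,\xi_j^2=(n-j)(n+1-j)$. Multiply over $j$.
\end{proof}

Let $G$ be a $d\times m$ matrix of independent standard complex Gaussians. Put $W=G^*G$ and $Q=GW^{-1}G^*$, so that $Q$ is the orthogonal projection onto the column space of $G$.

Then $Q$ is distributed as $UPU^*$ and is independent of $W$. To see this, take $U$ independent of $G$. Since $UG$ has the law of $G$, the pair $(UQU^*,W)$ has the law of $(Q,W)$. Given $G$, the matrix $Q$ is a fixed orthogonal projection of rank $m$, so the conditional law of $UQU^*$ is that of $UPU^*$ and does not depend on $G$.

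Let $G_1$ consist of the first $m$ rows of $G$, and $G_2$ of the other $d-m\ge m$ rows. Then $Q_{12}Q_{21}=G_1W^{-1}(G_2^*G_2)W^{-1}G_1^*$ is a product of five $m\times m$ matrices. By \eqref{eq:block},
\[
e_{2m}([P,Q])\cdot(\det W)^2=\det(G_1^*G_1)\cdot\det(G_2^*G_2).
\]
On each side the two factors are independent. Taking expectations and using Lemma~\ref{lem:gram}, we get
\begin{equation}\label{eq:const}
F_{2m}(v_m,v_m)\cdot(d)_m\,(d+1)_m=m!\cdot(d-m)_m .
\end{equation}
By \eqref{eq:Sv} and \eqref{eq:const}, the constant in \eqref{eq:factor} is
\[
\frac{m!\,(d-m)_m}{(d)_m(d+1)_m}\cdot\frac{(d)_m^2}{(d-m)_m^2}
=\frac{m!}{(d-m)_m}\cdot\frac{(d)_m}{(d+1)_m}
=\frac{m!}{(d-m)_m}\cdot\frac{d+1-m}{d+1}=\gamma_m .
\]
This proves \eqref{eq:goal}, and hence Theorem~\ref{thm:main}. \qed

\section{The orthogonal group}

The expected characteristic polynomials of sums and products are the same for unitary and orthogonal rotations \cite{MSS,GM}. For commutators they differ, and the proof above shows exactly how.

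\begin{proposition}\label{prop:orth}
Let $A$ and $B$ be real symmetric $d\times d$ matrices with characteristic polynomials $p$ and $q$, and let $O$ be a Haar-distributed orthogonal matrix. Then
\[
\E\det\bigl(xI-[A,OBO^{T}]\bigr)=(p\boxminus_d p)\boxtimes_d(q\boxminus_d q)\boxtimes_d\tilde z_d,
\]
where
\[
\tilde z_d(x)=\sum_{m=0}^{\lfloor d/2\rfloor}x^{d-2m}\binom d{2m}(d)_m\frac{m!}{(2m)!}\,\frac{(d)_m}{(d+2)_m}.
\]
\end{proposition}

\begin{proof}
Repeat Section~\ref{sec:proof} with orthogonal matrices and real Gaussians. The only change is that the square of a standard real Gaussian has variance $2$. In Lemma~\ref{lem:gram} this gives $\E\,\xi_j^2=(n-j)(n+2-j)$, so $(d+1)_m$ becomes $(d+2)_m$ in \eqref{eq:const}. The constant in \eqref{eq:factor} is therefore
\[
\frac{m!}{(d-m)_m}\cdot\frac{(d)_m}{(d+2)_m}=\frac{e_{2m}(\tilde z_d)}{\binom d{2m}^2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

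\bibitem{C}
J.~Campbell, \emph{Commutators in finite free probability, I}, arXiv:2209.00523 (2022).

\bibitem{CMP}
J.~Campbell, R.~Morales and D.~Perales, \emph{Even hypergeometric polynomials and finite free commutators}, SIGMA \textbf{21} (2025), 108, 33 pp.

\bibitem{GP}
N.~Gilliers and A.~Pettenello, \emph{Second moments associated with finite free multiplicative convolution}, arXiv:2608.24352 (2026).

\bibitem{GM}
V.~Gorin and A.~W.~Marcus, \emph{Crystallization of random matrix orbits}, arXiv:1706.07393 (2017).

\bibitem{KR}
J.~P.~S.~Kung and G.-C.~Rota, \emph{The invariant theory of binary forms}, Bull. Amer. Math. Soc. (N.S.) \textbf{10} (1984), 27--85.

\bibitem{KSY}
D.~Kunisky, D.~A.~Spielman and X.~Yu, \emph{Inequalities for rank-two permanents and finite free convolutions}, arXiv:2608.28520 (2026).

\bibitem{MSS}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022), 807--848.

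\bibitem{Mu}
R.~J.~Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, New York, 1982.

\bibitem{NS}
A.~Nica and R.~Speicher, \emph{Commutators of free random variables}, Duke Math. J. \textbf{92} (1998), 553--592.

\end{thebibliography}

\end{document}
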